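\documentclass[twocolumn,aps,nofootinbib]{revtex4}

\usepackage{dsfont}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathds{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\ms}[1]{\|#1\|_{*}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Leftover Hashing with Short Seeds Against Efficient Quantum Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hashing with a short seed turns a string into nearly uniform bits
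whenever the string cannot be guessed from an adversary's quantum side
information. We construct hash families for which it is enough that the
string cannot be guessed \emph{efficiently}. The output is then
pseudorandom, and its distinguishing advantage obeys the usual leftover
hash bound, up to an additive error, with unpredictability entropy in
place of min-entropy. The entropy loss is optimal and the seed is
polylogarithmic in the input length. For a few output bits and moderate
error the seed is logarithmic. Earlier extractors with such a guarantee
need a seed as long as the input, and Avidan and Arnon asked whether
this can be avoided. The proof rests on an efficient decoder that works
with a single copy of the side information.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We begin with leftover hashing in its information-theoretic form. We
then turn to adversaries of bounded computational power and explain why
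short seeds are hard to obtain against them.

\subsection{Randomness Extraction}

Suppose that an adversary holds a quantum system $E$ correlated with an
$n$-bit string $X$. A function $F$ is drawn from a family $\cF$ using a
public seed of $s$ bits, and we want the $\ell$-bit string $Z=F(X)$ to
look uniform given $F$ and $E$. The relevant quantity is the min-entropy
$H_{\min}(X|E)$, the negative logarithm\footnote{Logarithms are binary.}
of the best probability of guessing $X$ from $E$~\cite{krs}. For
two-universal families, the Leftover Hash
Lemma~\cite{ill,bbcm,renner} bounds the distance of $Z$ from uniform by
\begin{align}
  \label{eq:lhl}
  \Delta \le \tfrac12\sqrt{2^{\ell-H_{\min}(X|E)}}\, .
\end{align}
All but $2\log(1/\Delta)$ bits of the entropy can thus be extracted,
which is optimal up to an additive constant~\cite{rt}.

Two-universality requires long seeds. Tomamichel, Schaffner, Smith and
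Renner~\cite{tssr} extended the lemma to $\delta$-almost two-universal
families, in which two distinct inputs collide with probability at most
$\delta$. This gave them $s=O(\ell+\log(n/\eps))$ and
\begin{align}
  \label{eq:tssr}
  \Delta \le 3\eps+\tfrac12\sqrt{2^{\ell-H_{\min}(X|E)+\log(2/\eps^2+1)}}\, .
\end{align}

\subsection{Efficient Adversaries}

These bounds are vacuous if $E$ determines $X$, however hard it is to
compute $X$. This happens, for instance, if $E$ consists of the image of
$X$ under a one-way permutation together with some leaked qubits. The
appropriate measure is then the \emph{unpredictability entropy}
$H^S(X|E)$, for which only guessing circuits of size $S$ are
admitted~\cite{hlr,aa}. It is never smaller than the min-entropy, and it
can be large when the min-entropy is zero. Likewise, we write
$\Delta_S(Z|FE)$ for the best advantage with which a circuit of size $S$
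distinguishes $Z$ from uniform. Formal definitions are given in
Section~\ref{sec:def}.

To bound $\Delta_S$ in terms of unpredictability entropy, one has to
convert a distinguisher for $Z$ into a guesser for $X$ of comparable
size. The proofs of~\eqref{eq:lhl} and~\eqref{eq:tssr} do not provide
such a conversion. Nor does the argument of K\"onig and Terhal~\cite{kt}
for one-bit extractors, which uses a measurement that is in general
inefficient.

\subsection{Short Seeds and Single Copies}

If $E$ is classical, one runs the distinguisher on many seeds and
list-decodes the answers~\cite{gl,stv,hlr}. If $E$ is quantum, the first
run may destroy it. The inner product with a random $n$-bit string
escapes this problem, because $X$ can be recovered with a constant
number of calls in superposition~\cite{ac,kk}. Avidan and
Arnon~\cite{aa} used this to extract from quantum unpredictability
entropy, with seeds of at least $n$ bits. They left short seeds as an
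open problem and identified the case of one output bit as the obstacle.

With a short seed, a few calls cannot suffice. Consider the oracle that
accepts $(f,z)$ if and only if $z=f(x)$. It is a good distinguisher, but
$T$ quantum calls to it identify a uniform $x$ with probability at most
$2^{T(s+\ell+1)-n}$~\cite{fggs}. A black-box reduction must therefore
use the same system $E$ many times. Rewinding methods that repair a
measured state~\cite{cmsz} rely on a test for whether an answer is
correct. Here, correctness depends on the unknown string $X$.

\subsection{Main result}

We show that~\eqref{eq:lhl} holds for unpredictability entropy with
short seeds. A family is called \emph{explicit} if it can be evaluated
from its seed in time $\poly(n,\log(1/\eps))$.

\begin{lemma}[Computational Leftover Hash Lemma]
\label{lem:main}
Fix $\nu\in(0,1]$. For all $1\le\ell\le n$ and $0<\eps\le\frac12$, there
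is an explicit family of functions from $\bits{n}$ to $\bits{\ell}$ with
seed length
\begin{align*}
  s=O\big(\log^{2+\nu}(n/\eps)\,\log(2\ell)\big)
\end{align*}
such that, for every $X$, every quantum system $E$ and every $S\ge1$,
\begin{align}
  \label{eq:main}
  \Delta_S(Z|FE)\le\eps+\tfrac12\sqrt{2^{\ell-H^{S'}(X|E)}}\, ,
\end{align}
where $S'=S\cdot\poly(n/\eps)$. If $\ell=O(\log(n/\eps))$, the same
bound holds for an explicit almost two-universal family with
\begin{align*}
  s=O\big(\log n+(\ell+\log(1/\eps))^{1+\nu}\big)\, .
\end{align*}
\end{lemma}

Implied constants and the degree of the polynomial may depend on $\nu$,
but not on $E$. The reduction uses one copy of $E$ and treats the
distinguisher as a unitary black box that it may also run backwards.
The two parts are proved as Theorems~\ref{thm:long}
and~\ref{thm:short}.

Compared with~\eqref{eq:tssr}, the hypothesis concerns only efficient
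guessers, the entropy loss is $2\log(1/\eps)$ instead of
$4\log(1/\eps)$, and the seed no longer grows linearly with $\ell$.
Compared with~\cite{aa}, the seed is exponentially shorter. It is
$O(\log n)$ whenever $\ell+\log(1/\eps)\le(\log n)^{1/(1+\nu)}$. For
entropies up to $n/2$, this is optimal up to a constant
factor~\cite{rt}.

The key step is to manufacture the missing test. We encode $X$ as a
low-degree polynomial and restrict it to a random curve. The value of
the polynomial at one random point then suffices to check a prediction
for any curve through that point. We show that this check is close, as
an operator on $E$, to the ideal test that knows $X$. Amplitude
amplification with respect to the check lets us read further values of
the polynomial, one after another, with little disturbance to $E$.

\subsection{Applications and Related Work}

Lemma~\ref{lem:main} permits privacy amplification with polylogarithmic
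communication when the raw key is only computationally hidden from an
eavesdropper with quantum memory. For $\ell=1$, it gives a hard-core
predicate with a short seed that is secure in the presence of a quantum
auxiliary input correlated with the secret.

The information-theoretic theory has advanced considerably
since~\cite{tssr}. Sharper one-shot bounds appear
in~\cite{regtom,trt,regcheng}. Trevisan's
extractor~\cite{trevisan,rrv} is secure against quantum side information
with polylogarithmic seed~\cite{dpvr}. Cheng and Wu~\cite{cw} obtain
linear output from a seed of length $O(\log(n/\eps))$ at every constant
entropy rate. All these results assume information-theoretic entropy,
and we claim no improvement on them for $S=\infty$. What is new in
Lemma~\ref{lem:main} is that short seeds suffice for finite $S'$. To our
knowledge, the best previous result in that setting is~\cite{aa}.
Quantum list decoding has also been studied in~\cite{ky}, in an oracle
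model without a single-copy input state.

Several of our ingredients are known. Selecting the right low-degree
polynomial by its value at a trusted point is due to Sudan, Trevisan and
Vadhan~\cite{stv}; see also~\cite{ijkw}. We use Grover's fixed-point
search~\cite{grover} on an unknown input state, in the spirit of quantum
rewinding~\cite{watrous,cmsz,bbk}. Repeated restriction of polynomials
is familiar from proof composition~\cite{as}.
Lemma~\ref{lem:universal} is a many-bit form of the argument
of~\cite{ac,kk,aa}, and the passage to long outputs
follows~\cite{trevisan,rrv,dpvr,aa}. Our main technical contribution is
the single-copy decoder of Lemma~\ref{lem:curve}.

Two questions remain open. We prove~\eqref{eq:main} for particular
families, and do not know whether every almost two-universal family
admits an efficient reduction. We also do not know whether $\nu$ can be
set to zero. For short outputs and small error, our seed is therefore
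slightly longer than that of~\cite{tssr}.

\subsection{Organization of the paper}

Section~\ref{sec:def} defines the computational quantities and the
notion of a decodable family, and states the decoding lemma.
Section~\ref{sec:proof} derives a leftover hash bound from any decodable
family. Section~\ref{sec:constructions} assembles the families of
Lemma~\ref{lem:main}. Appendix~\ref{app:tech} collects three tools,
which are used in Appendix~\ref{app:decoder} to prove the decoding
lemma.

\section{Computational Entropies}
\label{sec:def}

The system $E$ consists of finitely many qubits. We consider
classical-quantum (CQ) states
$\rho_{XE}=\sum_x\proj{x}\otimes\rho^{[x]}$ of trace at most one.
Expectations over a finite set refer to the uniform distribution.

A \emph{circuit} applies one- and two-qubit gates to its inputs and to a
workspace prepared in $\ket{0}$, and then measures some output qubits.
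Its \emph{size}, always taken to be at least one, is the number of gates
plus the number of workspace qubits. Coin tosses and intermediate
measurements are simulated in the standard way. For each value of its
classical inputs, a circuit defines a measurement (POVM) on $E$. We call
the elements of this measurement the \emph{operators} of the circuit.

\begin{definition}[\cite{hlr,aa}]
The \emph{unpredictability entropy} of $X$ given $E$ is
\begin{align*}
  H^S(X|E):=-\log\,\sup\sum_x\tr\big(N_x\rho^{[x]}\big)\, ,
\end{align*}
where $\{N_x\}$ ranges over the operators of circuits of size at most
$S$.
\end{definition}

This quantity is non-increasing in $S$, and
$H^\infty=H_{\min}$~\cite{krs}. Let $R$ be a uniform $r$-bit string
independent of $XE$, and let $W$ be an $a$-bit function of $X$ and $R$.
A guesser can sample $R$ and guess $W$ at random, so
\begin{align}
  \label{eq:chain}
  H^S(X|ERW)\ge H^{S+O(r+a)}(X|E)-a\, .
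\end{align}

\begin{definition}
Let $F$ be drawn from $\cF$ and let $Z=F(X)$. Consider a circuit that
receives the seed of a function $f$, a string $z\in\bits{\ell}$ and the
system $E$, and let $D_{f,z}$ be its operator for acceptance. Put
\begin{align}
  \label{eq:A}
  A_x:=\E_f\big(D_{f,f(x)}-\E_z D_{f,z}\big)\, .
\end{align}
The \emph{computational distance from uniform} $\Delta_S(Z|FE)$ is the
supremum of $|\sum_x\tr(A_x\rho^{[x]})|$ over circuits of size at most
$S$.
\end{definition}

For $S=\infty$, this is the trace distance to the state in which $Z$ is
replaced by an independent uniform string. Since $\|A_x\|\le1$, moving
to a CQ state at purified distance $\eps'$ changes $\Delta_S$ by at most
$2\eps'$. All our bounds therefore extend to the smooth entropy
of~\cite{aa}, at an additive cost of $2\eps'$.

The following property takes the place of a small collision probability.

\begin{definition}
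\label{def:decodable}
Let $\cG=\{g_t\}$ be a family of functions from $\bits{n}$ to
$\bits{b}$. A \emph{predictor} is a circuit with inputs $t$ and $E$ and
an output $v\in\bits{b}$. We call $\cG$
\emph{$(\gamma,\kappa)$-decodable} if, for every predictor of size $S$
with operators $N_{t,v}$, there is a circuit on $E$ of size at most
$\kappa S$ whose operators satisfy
\begin{align}
  \label{eq:decodable}
  N'_x\ \ge\ \E_t N_{t,g_t(x)}-\gamma\id\qquad\text{for all }x\, .
\end{align}
\end{definition}

In words, guessing $X$ is almost as easy as guessing its hash value. A
decodable family is $2\gamma$-almost two-universal. Indeed, for the
predictor that always outputs $g_t(x)$, we get $N'_x\ge(1-\gamma)\id$
and $N'_{x'}\ge(\Pr_t[g_t(x)=g_t(x')]-\gamma)\id$ for $x'\neq x$, and
these two operators sum to at most $\id$.

The next lemma is proved in Appendix~\ref{app:decoder}.

\begin{lemma}
\label{lem:curve}
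There is an absolute constant $C$ with the following property. Let
$n\ge2$ and $m\ge1$ be integers, let $0<\gamma\le\frac12$, and put
$L=\log(nm/\gamma)$. Then there is a $(\gamma,2^{CL})$-decodable family
on $\bits{n}$ with seed length at most $CmL$ and output length at most
$Cm\,n^{1/m}L$. It can be evaluated in time $\poly(n,m,L)$.
\end{lemma}

\section{Proof of the Leftover Hash Lemma}
\label{sec:proof}

We first treat a two-universal family whose seed is as long as its
input. It will later be applied to a short string. For $\ell\le b$ and
$r,v\in\GF(2^b)$, let $h_r(v)$ consist of the first $\ell$ bits of the
product $rv$.

\begin{lemma}
\label{lem:universal}
Take a distinguisher of size $S$ for the family $\{h_r\}$, and define
$A_v$ as in~\eqref{eq:A}. Then there is a circuit of size
$O(S)+\poly(b)$ with operators $N_v\ge2^{2-\ell}A_v^2$ for all $v$.
\end{lemma}

\begin{proof}
Prepare the uniform superposition of all pairs $(r,z)$. Run the
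distinguisher on a copy of $(r,z)$, apply the phase $-1$ if it rejects,
and undo the run and the copying. We follow only the branch in which the
workspace is back in $\ket{0}$. On this branch, $E$ is acted on by
$B_{r,z}:=2D_{r,z}-\id$. After Hadamard gates on $z$, the branch is
described by the operator
\begin{align*}
  2^{-b/2}\sum_{r,\sigma}\ket{r,\sigma}\otimes\hat B_{r,\sigma}\, ,\quad
  \hat B_{r,\sigma}:=\E_z(-1)^{\sigma\cdot z}B_{r,z}\, .
\end{align*}

For $\sigma\ne0$, define $\pi_\sigma(r)\in\bits{b}$ by requiring
$\pi_\sigma(r)\cdot v=\sigma\cdot h_r(v)$ for all $v$. The map
$\pi_\sigma$ is linear. It is injective because $h_r$ is onto for
$r\ne0$. Hence we can replace $r$ by $\pi_\sigma(r)$ in place with
$\poly(b)$ gates. We do so whenever $\sigma\ne0$, apply Hadamard gates
to this register, measure it and output the result $v$. For
$\sigma\ne0$, the Kraus operator belonging to $(v,\sigma)$ is
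\begin{align*}
  C_{v,\sigma}=\E_r(-1)^{\sigma\cdot h_r(v)}\hat B_{r,\sigma}\, .
\end{align*}
Fourier inversion gives
\begin{align*}
  \sum_{\sigma\ne0}C_{v,\sigma}
  =\E_r\big(B_{r,h_r(v)}-\E_zB_{r,z}\big)=2A_v\, .
\end{align*}
By the Cauchy--Schwarz inequality,
$4A_v^2\le2^\ell\sum_{\sigma\ne0}C_{v,\sigma}^\dagger C_{v,\sigma}
\le2^\ell N_v$.
\end{proof}

Placing a decodable family in front of $\{h_r\}$ gives the computational
counterpart of the bound for almost two-universal hashing.

\begin{theorem}
\label{thm:general}
Let $\{g_t\}$ be $(\gamma,\kappa)$-decodable with output length
$b\ge\ell$, and let $\cF=\{h_r\circ g_t\}$. Then $\cF$ is
$(2^{-\ell}+2\gamma)$-almost two-universal, and every CQ state satisfies
\begin{align*}
  \Delta_S(Z|FE)\le\tfrac12\sqrt{2^\ell\gamma+2^{\ell-H^{S'}(X|E)}}\, ,
\end{align*}
where $S'=\kappa\,(O(S)+\poly(b))$.
\end{theorem}

\begin{proof}
The collision probabilities of the two stages are at most $2\gamma$ and
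$2^{-\ell}$, which gives the first claim.

Take a distinguisher of size $S$ and advantage $\Delta$. Regard the
register holding $t$ as part of its quantum input, and apply
Lemma~\ref{lem:universal}. The resulting circuit is a predictor for
$\{g_t\}$. With $\rho^{[x,t]}:=\proj{t}\otimes\rho^{[x]}$, its success
probability is
\begin{align*}
  &\sum_x\E_t\tr\big(N_{g_t(x)}\rho^{[x,t]}\big)\\
  &\quad\ge2^{2-\ell}\sum_x\E_t\tr\big(A_{g_t(x)}^2\rho^{[x,t]}\big)\\
  &\quad\ge2^{2-\ell}\Big(\sum_x\E_t\tr\big(A_{g_t(x)}\rho^{[x,t]}\big)\Big)^2
  =2^{2-\ell}\Delta^2 .
\end{align*}
The second inequality is Cauchy--Schwarz, using $\tr\,\rho_{XE}\le1$.
By~\eqref{eq:decodable}, some circuit of size $S'$ guesses $X$ with
probability at least $2^{2-\ell}\Delta^2-\gamma$. Solving for $\Delta$
completes the proof.
\end{proof}

\section{Explicit Constructions with Shorter Seeds}
\label{sec:constructions}

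The seed in Theorem~\ref{thm:general} consists of $t$ and of $b$ further
bits. We thus need decodable families in which both the seed and the
output are short. We obtain them by concatenation, under which the
errors simply add.

\begin{lemma}
\label{lem:concat}
Let $\{g_t\}$ be $(\gamma,\kappa)$-decodable, and let $\{g'_{t'}\}$ be a
$(\gamma',\kappa')$-decodable family on its range. Then
$\{g'_{t'}\circ g_t\}$ is $(\gamma+\gamma',\kappa\kappa')$-decodable.
\end{lemma}

\begin{proof}
Take a predictor of size $S$ with operators $N_{(t,t'),v'}$. Regard the
register holding $t$ as part of its quantum input, and apply the decoder
for $\{g'_{t'}\}$. Evaluating~\eqref{eq:decodable} on the state
$\ket{t}$ of that register, we obtain a predictor for $\{g_t\}$ of size
at most $\kappa'S$ with operators
\begin{align*}
  \tilde N_{t,v}\ge\E_{t'}N_{(t,t'),g'_{t'}(v)}-\gamma'\id\, .
\end{align*}
It remains to apply the decoder for $\{g_t\}$.
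\end{proof}

From now on, $\nu\in(0,1]$ is fixed and implied constants may depend on
it.

\begin{lemma}
\label{lem:recursion}
Let $0<\gamma\le\frac12$ and $\Lambda=\log(1/\gamma)$. There is a
$(\gamma,\poly(n/\gamma))$-decodable family on $\bits{n}$ with seed
length $O(\log n+\Lambda^{1+\nu})$ and output length
$O(\Lambda^{1+\nu})$. It can be evaluated in time $\poly(n,\Lambda)$.
\end{lemma}

\begin{proof}
We concatenate families from Lemma~\ref{lem:curve} in two phases. Choose
a constant $n_0\ge8$ such that $2C\sqrt{k}\log(2k^2)\le k^{2/3}$ for all
$k\ge n_0$, and put $n_*=\max\{n_0,4/\gamma\}$.

In the first phase, as long as the current length $k$ exceeds $n_*$, we
apply Lemma~\ref{lem:curve} with $m=2$ and error $1/k$. The new length
is at most $k^{2/3}\le k/2$. The lengths $k_i$ at which these steps are
taken therefore satisfy
\begin{align*}
  \sum_i\log k_i\le3\log n\, ,\qquad
  \sum_i\frac1{k_i}\le\frac2{n_*}\le\frac\gamma2\, .
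\end{align*}
So this phase has error at most $\gamma/2$, seed length $O(\log n)$ and
size overhead $\prod_i(2k_i^2)^C\le n^{9C}$.

The second phase has $j=\lceil1/\nu\rceil$ steps, each with
$m=\max\{2,\lceil\Lambda^{1/j}\rceil\}$ and error $\gamma/(2j)$. A step
is skipped if it would not shorten the string, so all lengths stay at
most $n_*$. The parameter $L$ of Lemma~\ref{lem:curve} is then
$O(\Lambda)$ throughout. Hence this phase has error at most $\gamma/2$,
seed length $O(m\Lambda)$ and size overhead $\poly(1/\gamma)$.

Whether skipped or not, a step takes the length $k$ to at most
$Bk^{1/m}$, for a fixed $B=O(m\Lambda)$ with $B\ge1$. The final length
is thus at most $B^{1+2/m}\,n_*^{1/m^j}$. Since $m^j\ge\Lambda$, we have
$n_*^{1/m^j}=O(1)$. We also have $B=O(m^{j+1})$, so that
$B^{2/m}=O(1)$. The final length is therefore
$O(m\Lambda)=O(\Lambda^{1+\nu})$, and Lemma~\ref{lem:concat} gives the
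claim.
\end{proof}

Our first construction is suited to short outputs.

\begin{theorem}
\label{thm:short}
For $1\le\ell\le n$ and $0<\eps\le\frac12$, there is an explicit
$2^{-\ell}(1+2\eps^2)$-almost two-universal family from $\bits{n}$ to
$\bits{\ell}$ with
\begin{align*}
  s&=O\big(\log n+(\ell+\log(1/\eps))^{1+\nu}\big)\, ,\\
  \Delta_S(Z|FE)&\le\frac\eps2+\frac12\sqrt{2^{\ell-H^{S'}(X|E)}}\, ,
\end{align*}
where $S'=S\cdot\poly(n2^\ell/\eps)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:recursion} with $\gamma=\eps^22^{-\ell}$, and pad the
output with zeros if it has fewer than $\ell$ bits. Padding preserves
decodability, as the decoder can ignore these bits. Now apply
Theorem~\ref{thm:general}.
\end{proof}

For long outputs, the factor $2^\ell$ in $S'$ has to be avoided. We do
this with Trevisan's construction~\cite{trevisan} and the weak designs
of Raz, Reingold and Vadhan~\cite{rrv}. They show that, for all $\ell$
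and $k$ and every $\theta\ge1$, one can find in time $\poly(\ell,s)$
sets $I_1,\dots,I_\ell\subseteq\{1,\dots,s\}$ of size $k$ such that
\begin{align}
  \label{eq:design}
  \sum_{j<i}2^{|I_i\cap I_j|}\le\theta\ell\qquad\text{for all }i\, .
\end{align}
Here $s=k\lceil k/\ln\theta\rceil$ if $\theta>1$, and
$s=O(k^2\log(2\ell))$ if $\theta=1$.

\begin{theorem}
\label{thm:trevisan}
Let $1\le\ell\le n$ and $0<\eps\le\frac12$, and let $\theta=1$ or
$2\le\theta\le n$. There is an explicit family from $\bits{n}$ to
$\bits{\ell}$ such that
\begin{align*}
  \Delta_S(Z|FE)\le\frac\eps2+\ell\sqrt{2^{\theta\ell-H^{S'}(X|E)}}\, ,
\end{align*}
where $S'=S\cdot\poly(n/\eps)$. Its seed length is the number $s$ given
after~\eqref{eq:design}, with $k=O(\log n+\log^{1+\nu}(\ell/\eps))$.
\end{theorem}

\begin{proof}
Let $\{e_y\}$ be the one-bit family of Theorem~\ref{thm:short} with
error parameter $\eps/\ell$, and let $k$ be its seed length. For a seed
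$Y\in\bits{s}$, the $i$-th output bit is $Z_i=e_{Y|I_i}(X)$, where
$Y|I_i$ is the restriction of $Y$ to $I_i$. In the $i$-th hybrid, the
first $i$ output bits are genuine and the others are uniform.

Fix $i\ge1$ and let $R$ be the part of $Y$ outside $I_i$. For each
$j<i$, tabulate $Z_j$ as a function of the bits of $Y$ in
$I_i\cap I_j$. The collection $W$ of these tables is a function of $X$
and $R$, and has at most $\theta\ell$ bits by~\eqref{eq:design}. The
string $Y|I_i$ is independent of $XERW$. Given $Y|I_i$, $R$, $W$ and a
challenge bit, a circuit of size $\poly(n/\eps)$ can assemble the $i$-th
hybrid if the bit is $Z_i$, and the $(i-1)$-th hybrid if it is uniform.

We apply Theorem~\ref{thm:short} with side information $ERW$, followed
by~\eqref{eq:chain}. A circuit of size $S$ thus distinguishes the two
hybrids with advantage at most
\begin{align*}
  \frac{\eps}{2\ell}+\frac12\sqrt{2^{1+\theta\ell-H^{S'}(X|E)}}\, .
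\end{align*}
Summing over $i$ proves the theorem.
\end{proof}

With $\theta=2$, one extracts nearly half of the entropy using
$O(\log^{2+2\nu}(n/\eps))$ seed bits. With $\theta=n^c$ for a constant
$c\in(0,1)$, and $\eps=1/\poly(n)$, the seed has only
$O(\log^{1+2\nu}n)$ bits. To reach the optimal entropy loss, we take
$\theta=1$ and collect the remaining entropy in a second extraction, as
in~\cite{rrv,dpvr}.

\begin{theorem}
\label{thm:long}
For $1\le\ell\le n$ and $0<\eps\le\frac12$, there is an explicit family
from $\bits{n}$ to $\bits{\ell}$ that satisfies~\eqref{eq:main} with
$S'=S\cdot\poly(n/\eps)$ and
\begin{align*}
  s=O\Big(\big(\log n+\log^{1+\nu}(\ell/\eps)\big)^2\log(2\ell)\Big)\, .
\end{align*}
\end{theorem}

\begin{proof}
Put $\ell_2=\lceil2\log(\ell/\eps)\rceil+4$. If $\ell\le\ell_2$,
Theorem~\ref{thm:short} suffices. Otherwise, let $\ell_1=\ell-\ell_2$.
We output $\ell_1$ bits $Z'$ from Theorem~\ref{thm:trevisan} with
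$\theta=1$, followed by $\ell_2$ bits $Z''$ from
Theorem~\ref{thm:short}. The two seeds are independent, and both error
parameters are $\eps/2$. Note that $2^{\ell_2}=\poly(n/\eps)$.

Write $H=H^{S'}(X|E)$, with $S'$ large enough for both steps below. We
may assume $2^{\ell-H}\le4$, since~\eqref{eq:main} is trivial otherwise.
First replace $Z''$ by a uniform string, counting $Z'$ and its seed as
side information. By Theorem~\ref{thm:short} and~\eqref{eq:chain}, this
changes the acceptance probability by at most
\begin{align*}
  \frac\eps4+\frac12\sqrt{2^{\ell_2+\ell_1-H}}\, .
\end{align*}
Then replace $Z'$ by a uniform string. By Theorem~\ref{thm:trevisan},
the change is at most
\begin{align*}
  \frac\eps4+\ell\sqrt{2^{\ell_1-H}}
  \le\frac\eps4+2\ell\,2^{-\ell_2/2}\le\frac{3\eps}4\, .
\end{align*}
The sum of these two bounds is the right-hand side of~\eqref{eq:main}.
\end{proof}

The first part of Lemma~\ref{lem:main} is Theorem~\ref{thm:long} with
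$\nu/2$ in place of $\nu$. The second part is Theorem~\ref{thm:short}.

\appendix

\section{Technical Results}
\label{app:tech}

We compare random operators with fixed ones in the norm
\begin{align*}
  \ms{Y}:=\sup_{\|\psi\|=1}\big(\E\|Y\psi\|^2\big)^{1/2}
  =\|\E\,Y^\dagger Y\|^{1/2}\, .
\end{align*}
The first lemma controls products. It requires no independence.

\begin{lemma}
\label{lem:product}
Let $Y_1,\dots,Y_k$ be random operators and let $C_1,\dots,C_k$ be fixed
operators. Suppose that $\|Y_i\|\le a_i$ always, and that
$\|C_i\|\le a_i$. Then
\begin{align*}
  \ms{Y_k\cdots Y_1-C_k\cdots C_1}
  \le\sum_i\ms{Y_i-C_i}\prod_{j\ne i}a_j\, .
\end{align*}
\end{lemma}

\begin{proof}
The difference is the sum over $i$ of
\begin{align*}
  Y_k\cdots Y_{i+1}\,(Y_i-C_i)\,C_{i-1}\cdots C_1\, .
\end{align*}
Bound the factors to the left of $Y_i-C_i$ by their operator norms. The
factors to its right map $\psi$ to a vector that is not random, so the
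definition of $\ms{Y_i-C_i}$ applies to it.
\end{proof}

The second lemma is Grover's fixed-point search~\cite{grover}, written
for an arbitrary input state. Let $\omega=e^{\mathrm{i}\pi/3}$ and
$T=3^j$, and define the polynomials
\begin{align*}
  \varphi(\xi)&:=\prod_{i=0}^{j-1}\omega\big(\omega+(1-\xi)^{3^i}\big)\, ,\\
  p(\xi)&:=1-(1-\xi)^T .
\end{align*}
For real $y$, we have $|\omega+y|^2=1+y+y^2$. On $[0,1]$, each factor of
$\varphi$ therefore has modulus at most $\sqrt3$, and
\begin{align}
  \label{eq:phi}
  |\varphi(\xi)|\le\sqrt T\, ,\qquad \xi\,|\varphi(\xi)|^2=p(\xi)\, .
\end{align}
Let $J$ be the isometry that appends a workspace in the state $\ket{0}$
to $E$.

\begin{lemma}
\label{lem:amplify}
Let $U$ be a unitary and $\Pi$ a projector on $E$ and the workspace, and
put $M=J^\dagger U^\dagger\Pi UJ$. There is a unitary $\tilde U$ with
\begin{align*}
  \Pi\tilde UJ=\Pi UJ\,\varphi(M)\, .
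\end{align*}
It is a product of $T$ factors $U^{\pm1}$ and $T-1$ factors
$R_0^{\pm1}$ or $R_\Pi^{\pm1}$, where $R_0=\id+(\omega-1)JJ^\dagger$ and
$R_\Pi=\id+(\omega-1)\Pi$.
\end{lemma}

\begin{proof}
Let $U_0=U$ and $U_{i+1}=U_iR_0U_i^\dagger R_\Pi U_i$. Put $V_i=U_iJ$
and $M_i=V_i^\dagger\Pi V_i$. From $\omega-1=\omega^2$ and
$\omega^4=-\omega$, we get
\begin{align*}
  V_{i+1}&=\big(\id+\omega^2V_iV_i^\dagger\big)\big(V_i+\omega^2\Pi V_i\big)\\
  &=\omega V_i(\id-M_i)+\omega^2\Pi V_i\, .
\end{align*}
Multiplying by $\id-\Pi$ shows that $\id-M_{i+1}=(\id-M_i)^3$, and hence
$\id-M_i=(\id-M)^{3^i}$. Multiplying by $\Pi$ instead gives
\begin{align*}
  \Pi V_{i+1}=\Pi V_i\;\omega\big(\omega\id+(\id-M)^{3^i}\big)\, .
\end{align*}
The claim follows with $\tilde U=U_j$.
\end{proof}

The third lemma says that the curves through two random points form a
good sample of all curves. Let $\F=\GF(q)$ with $q$ a power of two, and
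split $\F$ into two halves $\F_0$ and $\F_1$ according to the first bit.
A \emph{curve} is a polynomial $c(\tau)=c_0+c_1\tau+c_2\tau^2$ with
coefficients in $\F^m$. A \emph{frame} is a tuple
\begin{align*}
  (\alpha,\beta,u_*,u)\in\F_0\times\F_1\times\F^m\times\F^m .
\end{align*}
The curves of this frame are those with $c(\alpha)=u_*$ and
$c(\beta)=u$. They are parametrized by $w\in\F^m$ as
\begin{align}
  \label{eq:curve}
  c(\tau)=u_*\frac{\tau-\beta}{\alpha-\beta}
  +u\frac{\tau-\alpha}{\beta-\alpha}+w(\tau-\alpha)(\tau-\beta)\, .
\end{align}
For fixed $\alpha$ and $\beta$, the map $(u_*,u,w)\mapsto c$ is a
bijection. So, if the frame and $w$ are uniform, then $c$ is uniform and
independent of $(\alpha,\beta)$.

\begin{lemma}
\label{lem:sample}
Let $\Phi(c)$ be an operator of norm at most one for each curve $c$. For
a uniform frame, and with $c$ given by~\eqref{eq:curve} in the first
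term,
\begin{align*}
  \ms{\E_w\Phi(c)-\E_c\Phi(c)}\le2/\sqrt q\, .
\end{align*}
\end{lemma}

\begin{proof}
Fix a unit vector $\psi$ and expand
$\Phi(c)\psi=\sum_\chi\chi(c)\,\psi_\chi$ in the characters of the
additive group of curves. By Parseval's identity,
$\sum_\chi\|\psi_\chi\|^2\le1$. Averaging over all curves keeps only the
trivial character. Averaging over $w$ keeps the characters that are
trivial on the subgroup
$W_{\alpha\beta}=\{w(\tau-\alpha)(\tau-\beta)\}$. By Parseval's identity
again, the mean square of the difference is
\begin{align*}
  \sum_{\chi\ne1}\|\psi_\chi\|^2\,
  \Pr_{\alpha,\beta}\big[\chi\text{ is trivial on }W_{\alpha\beta}\big]\, .
\end{align*}
Write $\chi(c)=(-1)^{\mathrm{Tr}\sum_i\langle\zeta_i,c_i\rangle}$, where
$\zeta_i\in\F^m$ and $\mathrm{Tr}$ is the field trace. This character is
trivial on $W_{\alpha\beta}$ exactly if
$\alpha\beta\,\zeta_0+(\alpha+\beta)\zeta_1+\zeta_2=0$. For $\chi\ne1$,
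some coordinate of the left-hand side is a nonzero polynomial of degree
at most two in $(\alpha,\beta)$. By the Schwartz--Zippel lemma, it
vanishes with probability at most $2/(q/2)=4/q$.
\end{proof}

\section{Decoding from a Single Copy}
\label{app:decoder}

This appendix proves Lemma~\ref{lem:curve}. We describe the family and
its decoder, show that the decoder's check approximates the ideal test,
and deduce the bound on the success probability.

Let $h=\lceil n^{1/m}\rceil$ and $d=m(h-1)$, so that
$1\le d\le m\,n^{1/m}$. Let $q$ be the least power of two with
\begin{align}
  \label{eq:q}
  q\ge2^{34}\,d\,(n/\gamma)^6 .
\end{align}
Then $\log q=O(L)$. There are $h^m\ge n$ monomials in $m$ variables with
all individual degrees below $h$. For $x\in\bits{n}$, let $P_x$ be the
polynomial over $\F=\GF(q)$ that has the bits of $x$ as coefficients of
the first $n$ of these monomials. Its total degree is at most $d$. The
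seed is a curve $c$, and
\begin{align*}
  g_c(x):=P_x\circ c\, ,
\end{align*}
a univariate polynomial of degree at most $2d$, given by its
coefficients. The seed has $3m\log q$ bits and the output has
$(2d+1)\log q$ bits, as required.

Now take a predictor of size $S$ with operators $N_{c,v}$. We read each
of its outputs $v$ as a polynomial of degree at most $2d$. For a given
frame, let $U$ be the unitary that prepares the uniform superposition of
all $w$ in the workspace, computes the curve~\eqref{eq:curve} into a
separate workspace register, and runs the predictor on it without the
final measurement. Let $\Pi_a$ project onto the outputs with
$v(\alpha)=a$, and let $\Pi_{a,b}$ project onto those with $v(\alpha)=a$
and $v(\beta)=b$. Let $T$ be the least power of three with
$T\ge9n/\gamma$. Write $\tilde U_a$ for the unitary that
Lemma~\ref{lem:amplify} produces from $U$ and $\Pi_a$.

The decoder draws one uniform point $u_*$ and independent uniform
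triples $(\alpha_i,\beta_i,u_i)$ for $i=0,\dots,n$. In round $i$, it
uses the frame $(\alpha_i,\beta_i,u_*,u_i)$.
\begin{enumerate}
\item In round $0$, apply $U$ and perform the measurement $\{\Pi_a\}_a$.
  Keep the outcome $a$, and apply $\tilde U_a^\dagger$.
\item In each round $i=1,\dots,n$, apply $\tilde U_a$ and perform the
  measurement $\{\Pi_{a',b}\}_{a',b}$. Call the outcome $(a',b_i)$, and
  apply $\tilde U_a^\dagger$. Give up if $a'\ne a$.
\item At the end of every round, including round $0$, measure the
  workspace. Give up unless it is in $\ket{0}$.
\item Finally, solve the equations $P_{x'}(u_i)=b_i$, $i=1,\dots,n$,
  which are linear over $\GF(2)$, and output a solution $x'$.
\end{enumerate}
A decoder that gives up or finds no solution outputs an arbitrary
string. The predictor and its inverse are called $1+(2n+1)T=O(n^2/\gamma)$
times in total. Each call is accompanied by $O(S)+\poly(n,m,L)$ further
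gates and qubits. The size of the decoder is therefore at most $2^{CL}S$
for a suitable constant $C$.

For the analysis, fix $x$. The operator describing the ideal test is
\begin{align*}
  G:=\E_cN_{c,g_c(x)}\, .
\end{align*}
For a given frame, put $a=P_x(u_*)$ and $b=P_x(u)$, and define
\begin{align*}
  M:=J^\dagger U^\dagger\Pi_aUJ\, ,\qquad
  M':=J^\dagger U^\dagger\Pi_{a,b}UJ\, .
\end{align*}
All three operators lie between $0$ and $\id$.

\begin{lemma}
\label{lem:check}
For a uniform frame, both $\ms{M-G}$ and $\ms{M'-G}$ are at most
$\lambda:=4\sqrt{d/q}$.
\end{lemma}

\begin{proof}
The register holding $w$ serves only as a control once it has been
prepared. Hence $M=\E_w\sum_{v:\,v(\alpha)=a}N_{c,v}$, and similarly for
$M'$. On every curve of the frame, the correct answer $g_c(x)$ takes the
values $a$ and $b$ at $\alpha$ and $\beta$. With
$M^\circ:=\E_wN_{c,g_c(x)}$, we thus have
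\begin{align*}
  0\le M'-M^\circ\le M-M^\circ\le\id\, .
\end{align*}
A wrong answer $v$ agrees with $g_c(x)$ on at most $2d$ of the $q/2$
possible values of $\alpha$. Since $c$ is independent of $\alpha$,
\begin{align*}
  \E(M-M^\circ)
  &=\E_c\sum_{v\ne g_c(x)}\Pr_\alpha\big[v(\alpha)=g_c(x)(\alpha)\big]N_{c,v}\\
  &\le(4d/q)\,\id\, .
\end{align*}
An operator $Y$ with $0\le Y\le\id$ satisfies $Y^2\le Y$. So both
$\ms{M-M^\circ}$ and $\ms{M'-M^\circ}$ are at most $2\sqrt{d/q}$.
Finally, $\ms{M^\circ-G}\le2/\sqrt q$ by Lemma~\ref{lem:sample}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
It remains to verify~\eqref{eq:decodable}. Call a run of the rounds
\emph{correct} if the decoder does not give up, $a=P_x(u_*)$, and
$b_i=P_x(u_i)$ for $i=1,\dots,n$. Let $M_i$ and $M_i'$ be the operators
$M$ and $M'$ for the frame of round $i$. Given the frames, a correct run
acts on $E$ by the Kraus operator $K=K_n\cdots K_1K_0$. By
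Lemma~\ref{lem:amplify} and $\Pi_{a,b}=\Pi_a\Pi_{a,b}\Pi_a$, the factors
are
\begin{align*}
  K_0&=J^\dagger\tilde U_a^\dagger\Pi_aUJ=\varphi(M_0)^\dagger M_0\, ,\\
  K_i&=J^\dagger\tilde U_a^\dagger\Pi_{a,b_i}\tilde U_aJ
  =\varphi(M_i)^\dagger M_i'\,\varphi(M_i)\, .
\end{align*}
Each has norm at most one.

We now replace every $M_i$ and $M_i'$ by $G$. The frames are correlated
through $u_*$, but each of them is uniform, so Lemma~\ref{lem:check}
applies to all rounds. Lemma~\ref{lem:product} gives
$\ms{(\id-M_i)^k-(\id-G)^k}\le k\lambda$ for every $k$. Applying it
again to the $j$ factors of $\varphi$, where $T=3^j$, we find
\begin{align*}
  \ms{\varphi(M_i)-\varphi(G)}
  \le\sqrt T\sum_{k=0}^{j-1}3^k\lambda\le\tfrac12T^{3/2}\lambda\, .
\end{align*}
The same argument gives the same bound for the adjoints. A third
application, together with~\eqref{eq:phi}, yields
\begin{align*}
  \ms{K_0-\varphi(G)^\dagger G}&\le2T^2\lambda\, ,\\
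  \ms{K_i-p(G)}&\le2T^2\lambda\qquad(i\ge1)\, .
\end{align*}
The fixed operators $\varphi(G)^\dagger G$ and $p(G)$ also have norm at
most one. With $\bar K:=p(G)^n\varphi(G)^\dagger G$, a last application
of Lemma~\ref{lem:product} therefore gives
\begin{align*}
  \ms{K-\bar K}\le\eta:=2(n+1)T^2\lambda\, .
\end{align*}

By~\eqref{eq:phi}, $\bar K^\dagger\bar K=G\,p(G)^{2n+1}$. For
$\xi\in[0,1]$,
\begin{align*}
  \xi\,p(\xi)^{2n+1}\ge\xi-(2n+1)\,\xi(1-\xi)^T\ge\xi-\frac{2n+1}T\, .
\end{align*}
Let $E$ be in a pure state $\psi$. Since $\|\bar K\psi\|\le1$, the run
is correct with probability
\begin{align*}
  \E\|K\psi\|^2\ge\|\bar K\psi\|^2-2\eta
  \ge\langle\psi,G\psi\rangle-\frac{2n+1}T-2\eta\, .
\end{align*}
After a correct run, the output is $x$ unless some $P_{x'}$ with
$x'\ne x$ agrees with $P_x$ at all of $u_1,\dots,u_n$. By the
Schwartz--Zippel lemma and a union bound, the points have this property
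with probability at most $2^n(d/q)^n\le2d/q$. As $\psi$ was arbitrary,
\begin{align*}
  N'_x\ge G-\Big(\frac{2n+1}T+2\eta+\frac{2d}q\Big)\id\, .
\end{align*}
The first error term is at most $\gamma/3$ by the choice of $T$, and so
is the third by~\eqref{eq:q}. For the second, $T<27n/\gamma$
and~\eqref{eq:q} give
\begin{align*}
  2\eta\le8n\cdot\frac{729\,n^2}{\gamma^2}\cdot\frac{4\gamma^3}{2^{17}n^3}
  <\frac\gamma3\, .
\end{align*}
This establishes~\eqref{eq:decodable}.
\end{proof}

\end{document}
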